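\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\ri{\mathrm{i}}

\begin{document}

\title[Half-time derivative estimates: a short proof]{A short proof of the $L_p$-estimates for parabolic equations with a half-time derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung and Kim proved that divergence form parabolic equations with a half-time derivative in the data are uniquely solvable in $H_p^{1/2,1}$, $1<p<\infty$, if the coefficients are measurable in time or in one spatial variable and have small mean oscillations in the other variables. We give a short proof which covers both classes of coefficients at once. It rests on the energy inequality, one stopping time, and the classical maximal function and multiplier theorems. No solvability or regularity result for parabolic equations is assumed.
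\end{abstract}

\maketitle

\section{Introduction}

We consider the parabolic equation
\begin{equation}\label{eq}
u_t-D_i(a_{ij}D_ju)+\lambda u=D_t^{1/2}h+D_ig_i+f\quad\text{in }\bR^{d+1}=\bR\times\bR^d,
\end{equation}
where $D_t^{1/2}=-(-\partial_t^2)^{1/4}$. Jung and Kim \cite[Theorems 2.7 and 2.9]{JK} showed that, for $p\in(1,\infty)$ and large $\lambda$, it has a unique solution with $u,Du,D_t^{1/2}u\in L_p$, and that
\begin{equation}\label{est}
\|D_t^{1/2}u\|_p+\|Du\|_p+\sqrt\lambda\|u\|_p
\le N\big(\|h\|_p+\|g\|_p+\lambda^{-1/2}\|f\|_p\big).
\end{equation}
Their coefficients are measurable in $t$ with small mean oscillations in $x$, or measurable in $x_1$ with small mean oscillations in $(t,x_2,\dots,x_d)$. Our purpose is to give a simpler proof of both theorems.

The case $p=2$ goes back to Kaplan \cite{Ka}, and exponents near $2$ are treated in \cite{ABES}. Neither needs any regularity of $a_{ij}$. If $h=0$ and $D_t^{1/2}u$ is dropped from \eqref{est}, the result for all $p$ belongs to the theory developed by Krylov \cite{Kr07} and by Dong and Kim \cite{DK1,DK2}; see the survey \cite{Do}. The proof in \cite{JK} extends the mean oscillation method of those papers to the non-local term. This calls for local estimates on infinitely long cylinders, with sums of tails, and for the strong maximal function.

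The shortest earlier route that we know is indicated in \cite[Remark 6.7]{JK}, and a version of it is carried out by Dong, Jung, and Kim \cite[Proposition 3.3]{DJK} for coefficients depending on $(t,x_1)$. One proves \eqref{est} for the heat operator, which can be done by Fourier multipliers, subtracts a solution of the heat equation, and quotes the $L_p$ theory for $h=0$. Most of the work then lies in the quoted theory. It involves H\"older estimates for each class of frozen coefficients, the Fefferman--Stein theorem and its generalization in \cite{Kr09}, and a partition of unity.

We keep the subtraction and replace the quoted theory by a direct argument, namely Lemmas \ref{energy}, \ref{bounded}, \ref{density}, and \ref{gradient}. The proof is shorter for the following reasons.
\begin{enumerate}
\item The subtraction removes $f$ as well as $h$, and for $p=2$ it turns the energy inequality into an existence theorem in $\bR^{d+1}$. This supplies all our comparison functions. We solve no boundary value problem and never localize $D_t^{1/2}$.
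\item For a solution $v$ of the frozen equation we only need $Dv$ and $\sqrt\lambda v$ to be bounded. Unlike continuity, this holds for both classes of coefficients, and one lemma proves it for both. Multiplication by $\sqrt\lambda$ is treated there as one more derivative, so Agmon's extra variable is not needed. Powers of a single cut-off function replace the infinite iteration used to estimate $v_t$ in \cite[Lemma 3.3]{DK2}.
\item At scales where nothing is assumed about the oscillation of $a_{ij}$, the required local estimate is the energy inequality itself. Hence there is no small support case and no partition of unity.
\item The local estimate, summed over one family of maximal dyadic boxes, gives the $L_p$-estimate. We need no sharp function theorem, ink spots lemma, or reverse H\"older inequality.
\end{enumerate}

The techniques behind these steps are known, and our contribution is the economy with which they are combined. Estimating level sets by comparison with a function whose gradient is bounded is the idea of Caffarelli and Peral \cite{CP}; see also \cite{Sh}, and \cite{BPW} for parabolic systems with partially measurable coefficients. Stopping on the gradient plus a large multiple of the data is taken from Acerbi and Mingione \cite{AM}. The error from freezing the coefficients is handled by H\"older's inequality as in \cite{Kr07,JK}. Tangential differentiation, with $a_{1j}D_jv$ in place of $D_1v$, comes from \cite{LN,DK2}.

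Section \ref{sec2} states the theorem, and Section \ref{sec3} reduces it to a gradient estimate. Section \ref{sec4} contains the energy inequality and its consequences. The gradient estimate for $p>2$ is proved in Section \ref{sec5}, and the proof is completed in Section \ref{sec6}.

\section{Notation and main results}\label{sec2}

Points of $\bR^{d+1}$, $d\ge1$, are written $X=(t,x)$, and $Du$ is the gradient in $x$. Solutions, data, and coefficients are real, and repeated indices $i,j$ are summed from $1$ to $d$. We set
\[
Q_r(t,x)=(t-r^2,t+r^2)\times B_r(x),\qquad (u)_\cD=\frac1{|\cD|}\int_\cD u\,dX.
\]
Integrals and function spaces are over $\bR^{d+1}$ unless a domain is shown, $\|\cdot\|_p$ is the norm of $L_p$, and $W_p^1$ is the first order Sobolev space in all $d+1$ variables. Throughout, $1<p<\infty$, $q=p/(p-1)$, and, except in Remark \ref{zero}, $\lambda>0$.

Let $(\tau,\xi)$ be the Fourier variables dual to $(t,x)$. The Hilbert transform in time, $H$, has symbol $-\ri\operatorname{sgn}\tau$. It is bounded on $L_p$ and its adjoint is $-H$. The operator
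\[
D_t^{1/2}\varphi(t,x)=\frac1{\sqrt{8\pi}}\int_\bR\frac{\varphi(t+\ell,x)-\varphi(t,x)}{|\ell|^{3/2}}\,d\ell
\]
has symbol $-|\tau|^{1/2}$. It is bounded from $W_q^1$ to $L_q$, since the $L_q$-norm of the numerator is at most $\min(2\|\varphi\|_q,|\ell|\|\varphi_t\|_q)$. For $h\in L_p$ we can therefore define $D_t^{1/2}h$ as the distribution $\varphi\mapsto\int hD_t^{1/2}\varphi\,dX$. Solutions are sought in the Banach space
\[
H_p^{1/2,1}=\{u:\ u,\ Du,\ D_t^{1/2}u\in L_p\},
\]
and equations are understood in the sense of distributions. In \cite{JK} the action of $u_t$ on $\varphi\in C_0^\infty$ is written as $-\int H(D_t^{1/2}u)D_t^{1/2}\varphi\,dX$. By Lemma \ref{ut} below, this gives the same notion of solution. We write
\[
\cP_\lambda u=u_t-D_i(a_{ij}D_ju)+\lambda u,\qquad \cL_\lambda u=u_t-\Delta u+\lambda u,
\]
and we associate with functions $u,v,w$ the vectors
\[
\cU=(Du,\sqrt\lambda u),\qquad \cV=(Dv,\sqrt\lambda v),\qquad \cW=(Dw,\sqrt\lambda w).
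\]

The matrix $a=(a_{ij})$ is measurable and need not be symmetric. We always assume that, for some $\delta\in(0,1]$ and all $X$ and $\xi$,
\begin{equation}\label{ell}
a_{ij}(X)\xi_i\xi_j\ge\delta|\xi|^2,\qquad |a_{ij}(X)|\le\delta^{-1}.
\end{equation}

\begin{assumption}[$\gamma$]\label{assum}
There is $R_0>0$ with the following property. For each cylinder $Q=Q_r(X)$ with $r\le R_0$, one can find a measurable matrix $\bar a$ on $\bR^{d+1}$ which satisfies \eqref{ell}, depends only on $t$ or only on $x_1$, and is such that $(|a_{ij}-\bar a_{ij}|)_Q\le\gamma$ for all $i,j$.
\end{assumption}

Assumption 2.3 of \cite{JK} is the case in which $\bar a(t)$ is the average of $a$ in $x$ over the base of $Q$. Assumption 2.5 of \cite{JK} is the case in which $\bar a(x_1)$ is the average of $a$ in $(t,x_2,\dots,x_d)$ over the projection of $Q$. Such averages inherit \eqref{ell}. Thus the next theorem contains both Theorem 2.7 and Theorem 2.9 of \cite{JK}. It also lets the choice between $t$ and $x_1$ vary with the cylinder.

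\begin{theorem}\label{main}
Let $p\in(1,\infty)$. There are positive constants $\gamma$, $\Lambda$, and $N$, depending only on $d$, $\delta$, and $p$, such that the following holds under Assumption \ref{assum} $(\gamma)$. If $\lambda\ge\lambda_0:=\Lambda R_0^{-2}$ and $h,g_i,f\in L_p$, then \eqref{eq} has exactly one solution $u\in H_p^{1/2,1}$, and this solution satisfies \eqref{est}.
\end{theorem}

\begin{remark}\label{zero}
Every $\lambda>0$ is allowed if the assumption holds for all $R_0$, or if $p=2$ (Lemma \ref{L2}). In these cases the estimate also holds for $\lambda=0$ and $f=0$: add $\lambda u$ to both sides of the equation, apply \eqref{est}, and let $\lambda\searrow0$.
\end{remark}

\section{Auxiliary results}\label{sec3}

We use three textbook theorems.

\smallskip
\noindent\emph{The Marcinkiewicz multiplier theorem} \cite[Corollary 6.2.5]{Gr}. Let $m(z)$ be smooth off the coordinate hyperplanes of $\bR^n$ and satisfy $|z^\alpha\partial^\alpha m(z)|\le A$ there for all $\alpha\in\{0,1\}^n$. Then $m$ is a Fourier multiplier on $L_p(\bR^n)$ of norm at most $N(n,p)A$.

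\smallskip
\noindent\emph{The maximal function theorem} \cite[Chapter I, \S3]{St}. The operator $\cM\phi(X)=\sup_{Q_r(Y)\ni X}(|\phi|)_{Q_r(Y)}$ is bounded on $L_p$. Almost every point is a Lebesgue point, with respect to these cylinders, of a given locally integrable function.

\smallskip
\noindent\emph{The method of continuity} \cite[Theorem 5.2]{GT}. Let $A_0,A_1:\cX\to\cY$ be bounded linear operators between Banach spaces with $\|u\|_\cX\le N\|(1-\theta)A_0u+\theta A_1u\|_\cY$ for all $u\in\cX$ and $\theta\in[0,1]$. If $A_0$ is onto, so is $A_1$.

\begin{lemma}\label{ut}
If $u\in H_p^{1/2,1}$, then $u_t=-D_t^{1/2}H(D_t^{1/2}u)$.
\end{lemma}

\begin{proof}
By density, $\int\psi D_t^{1/2}u\,dX=\int uD_t^{1/2}\psi\,dX$ for all $\psi\in W_q^1$. Given $\varphi\in C_0^\infty$, take $\psi=H(D_t^{1/2}\varphi)$. Both operators commute with derivatives, so $\psi\in W_q^1\cap W_2^1$. Comparing symbols gives $D_t^{1/2}\psi=-\varphi_t$. Hence
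\[
\int H(D_t^{1/2}u)\,D_t^{1/2}\varphi\,dX=-\int\psi D_t^{1/2}u\,dX=\int u\varphi_t\,dX.\qedhere
\]
\end{proof}

Let $\cX$ be the space $H_p^{1/2,1}$, normed by the left-hand side of \eqref{est}. Let $\cY$ be the space of distributions $D_t^{1/2}h+D_ig_i+f$ with $h,g_i,f\in L_p$, normed by the infimum of $\|h\|_p+\|g\|_p+\lambda^{-1/2}\|f\|_p$ over all representations. It is a quotient of $(L_p)^{d+2}$ by a closed subspace, hence a Banach space. By Lemma \ref{ut}, $\cP_\lambda$ and $\cL_\lambda$ are bounded from $\cX$ to $\cY$.

\begin{lemma}\label{heat}
The operator $\cL_\lambda:\cX\to\cY$ is bijective, and $\|\cL_\lambda^{-1}\|\le N(d,p)$.
\end{lemma}

\begin{proof}
The symbol $\rho=\ri\tau+|\xi|^2+\lambda$ has no zeros, so $\cL_\lambda$ is injective on tempered distributions. Put
\[
(\sigma_0,\dots,\sigma_{d+1})=(-|\tau|^{1/2},\ri\xi_1,\dots,\ri\xi_d,\sqrt\lambda),\qquad m_{kl}=\sigma_k\sigma_l/\rho.
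\]
Then $|m_{kl}|\le1$. Off the coordinate hyperplanes we have, for $n=1,\dots,d$ and without summation,
\[
\tau\partial_\tau m_{kl}=(c-\ri\operatorname{sgn}(\tau)\,m_{00})m_{kl},\qquad
\xi_n\partial_{\xi_n}m_{kl}=(c'+2m_{nn})m_{kl},
\]
where $c,c'\in[0,2]$ depend only on the indices. Iterating these identities shows that $m_{kl}$ satisfies the Marcinkiewicz condition with $A=A(d)$.

Suppose that $(F_0,\dots,F_{d+1})=(h,g,\lambda^{-1/2}f)\in C_0^\infty$, and define $w\in W_2^1$ by $\hat w=\rho^{-1}\sum_l\sigma_l\hat F_l$. Then $\cL_\lambda w=D_t^{1/2}h+D_ig_i+f$. The components of $(D_t^{1/2}w,Dw,\sqrt\lambda w)$ have Fourier transforms $\sum_lm_{kl}\hat F_l$, so $\|w\|_\cX\le N\|F\|_p$. General data are reached by approximation, as $\cX$ is complete.
\end{proof}

For $\theta\in[0,1]$, let $\cP_\lambda^\theta=(1-\theta)\cL_\lambda+\theta\cP_\lambda$. Its matrix $a^\theta=(1-\theta)I+\theta a$ satisfies \eqref{ell}. If $a$ satisfies Assumption \ref{assum} $(\gamma)$, then so does $a^\theta$, with the same $R_0$. The following lemma is the subtraction argument of \cite{JK,DJK}.

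\begin{lemma}\label{reduction}
Fix $p$ and $\lambda$. Suppose that there is $K$ such that, for all $\theta\in[0,1]$, $u\in H_p^{1/2,1}$, and $g_i\in L_p$,
\begin{equation}\label{grad}
\cP_\lambda^\theta u=D_ig_i\quad\text{implies}\quad\|Du\|_p\le K\|g\|_p.
\end{equation}
Then, for all $h,g_i,f\in L_p$, the equation \eqref{eq} has a unique solution in $H_p^{1/2,1}$, and \eqref{est} holds with $N=N(d,\delta,p,K)$.
\end{lemma}

\begin{proof}
Let $u\in\cX$, $\Psi=\cP_\lambda^\theta u$, $w=\cL_\lambda^{-1}\Psi$, and $b=a^\theta-I$. Then
\[
\cP_\lambda^\theta(u-w)=D_i(b_{ij}D_jw),\qquad \cL_\lambda u=\Psi+D_i(b_{ij}D_ju).
\]
The first identity, \eqref{grad}, and Lemma \ref{heat} give $\|Du\|_p\le N\|Dw\|_p\le N\|\Psi\|_\cY$. The second identity and Lemma \ref{heat} then give $\|u\|_\cX\le N\|\Psi\|_\cY$. This proves the estimate and uniqueness. Existence follows by the method of continuity.
\end{proof}

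The half-time derivative plays no further role.

\section{$L_2$-estimates}\label{sec4}

Assumption \ref{assum} is not used in this section. Denote by $\phi^{(\varepsilon)}$ the mollification of $\phi$ in $\bR^{d+1}$ with an even, compactly supported kernel. The time derivative of the kernel is odd, so
\begin{equation}\label{skew}
\int\phi\,\partial_t\psi^{(\varepsilon)}\,dX=-\int\psi\,\partial_t\phi^{(\varepsilon)}\,dX,\qquad\phi\in L_p,\quad\psi\in L_q.
\end{equation}

\begin{lemma}\label{energy}
Let $\cD\subset\bR^{d+1}$ be open, $u,Du,g\in L_2(\cD)$, and $\cP_\lambda u=D_ig_i$ in $\cD$. Let $\zeta\in C_0^\infty(\cD)$, or let $\zeta\equiv1$ and $\cD=\bR^{d+1}$. Then, with $N=N(d,\delta)$,
\[
\int\zeta^2|\cU|^2\,dX\le N\int\Big(\zeta^2|g|^2+\big(|D\zeta|^2+|\zeta\zeta_t|\big)u^2\Big)\,dX.
\]
\end{lemma}

\begin{proof}
Test the equation with $\zeta(\zeta u)^{(\varepsilon)}\in W_2^1$. The term $\int\zeta u\,\partial_t(\zeta u)^{(\varepsilon)}\,dX$ vanishes by \eqref{skew}. Letting $\varepsilon\to0$, we get
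\[
\int\Big((a_{ij}D_ju+g_i)D_i(\zeta^2u)+\lambda\zeta^2u^2\Big)\,dX=\int\zeta\zeta_tu^2\,dX.
\]
Now use \eqref{ell} and Young's inequality.
\end{proof}

\begin{lemma}\label{L2}
For all $\lambda>0$ and $h,g_i,f\in L_2$, the equation \eqref{eq} has a unique solution in $H_2^{1/2,1}$, and \eqref{est} holds with $p=2$ and $N=N(d,\delta)$.
\end{lemma}

\begin{proof}
Lemma \ref{energy} with $\zeta\equiv1$ gives \eqref{grad}, so Lemma \ref{reduction} applies.
\end{proof}

A \emph{box} $C$ of side $r$ and its enlargement $C^*$ are sets of the form
\[
C=X_0+[0,r^2)\times[0,r)^d,\qquad C^*=X_0+(-r^2,2r^2)\times(-r,2r)^d.
\]
Note that $C\subset C^*\subset Q_{2\sqrt d\,r}(X_0)$, and that the ratios of the three volumes depend only on $d$.

\begin{lemma}\label{bounded}
Suppose that $a$ depends only on $t$ or only on $x_1$. Let $C$ be a box, $v,Dv\in L_2(C^*)$, and $\cP_\lambda v=0$ in $C^*$. Then, with $N=N(d,\delta)$,
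\[
\|\cV\|_{L_\infty(C)}\le N(|\cV|^2)_{C^*}^{1/2}.
\]
\end{lemma}

\begin{proof}
After a translation and a parabolic dilation, which replaces $\lambda$ by $\lambda r^2$, we have $C=[0,1)^{d+1}$. Fix $\zeta\in C_0^\infty(C^*)$ with $0\le\zeta\le1$ and $\zeta=1$ on $C$. Let $y$ be the variable on which $a$ depends, and call the other $d$ variables \emph{tangential}. Mollification in the tangential variables preserves the equation near $\operatorname{supp}\zeta$, and the resulting estimate passes to the limit. So we may assume that all tangential derivatives of $\cV$ are square integrable near $\operatorname{supp}\zeta$.

Let $\cT$ consist of the $d$ tangential partial derivatives and of multiplication by $\sqrt\lambda$. For $T\in\cT$, the function $Tv$ is again such a solution, and its associated vector is $T\cV$. We claim that, for $k\ge1$,
\begin{equation}\label{step}
\|\zeta^{k+2}T\cV\|_2\le N\|\zeta^{k+1}Tv\|_2,\qquad
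\|\zeta^{k+1}Tv\|_2\le N\|\zeta^k\cV\|_2,
\end{equation}
where $N=N(d,\delta,k)$. The first inequality is Lemma \ref{energy} for $Tv$ with the cut-off function $\zeta^{k+2}$. The second is trivial unless $T=\partial_t$, since otherwise $Tv$ is a component of $\cV$. If $T=\partial_t$, we test the equation for $v$ with $\zeta^{2k+2}v_t$ and use the first inequality:
\begin{align*}
\|\zeta^{k+1}v_t\|_2^2
&=-\int\Big(a_{ij}D_jv\,D_i(\zeta^{2k+2}v_t)+\lambda\zeta^{2k+2}vv_t\Big)\,dX\\
&\le N\|\zeta^k\cV\|_2\big(\|\zeta^{k+2}\cV_t\|_2+\|\zeta^{k+1}v_t\|_2\big)
\le N\|\zeta^k\cV\|_2\|\zeta^{k+1}v_t\|_2.
\end{align*}
This proves \eqref{step}. Applying it to $v,T_1v,T_2T_1v,\dots$ with $k=1,3,5,\dots$, we obtain, for every product $S$ of $n\ge1$ elements of $\cT$,
\begin{equation}\label{tangential}
\|Sv\|_{L_2(C)}+\|S\cV\|_{L_2(C)}\le N(d,\delta,n)\|\zeta\cV\|_2.
\end{equation}

The equation supplies one derivative in $y$. If $y=t$, put $\Phi=\cV$, so that
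\[
\partial_y\Phi=a_{ij}D_iD_j\cV-\lambda\cV.
\]
If $y=x_1$, put $\Phi=(a_{1j}D_jv,D_2v,\dots,D_dv,\sqrt\lambda v)$, so that
\[
\partial_y\Phi=\Big(v_t+\lambda v-\sum_{i\ge2,\,j\ge1}a_{ij}D_iD_jv,\ D_2D_1v,\dots,D_dD_1v,\ \sqrt\lambda D_1v\Big).
\]
In both cases $|\cV|\le N|\Phi|$, because $a_{11}\ge\delta$. Moreover, the components of $\Phi$ and $\partial_y\Phi$ are linear combinations of those of $\cV$, $Sv$, and $S\cV$, with coefficients that depend only on $y$ and are bounded by $N(d,\delta)$. The same is then true of their tangential derivatives. By \eqref{tangential},
\[
\|\Phi\|_{L_\infty(C)}\le\sum_{\alpha\in\{0,1\}^{d+1}}\|\partial_{t,x}^\alpha\Phi\|_{L_1(C)}\le N\|\zeta\cV\|_2.
\]
Here the first inequality is $\sup_{[0,1]}|\phi|\le\int_0^1(|\phi|+|\phi'|)$, applied in each variable to the mollifications of $\Phi$.
\end{proof}

\section{Level set estimates}\label{sec5}

In this section $p>2$. We set $\nu=(p+2)/2\in(2,p)$ and define $\nu'$ by $1/\nu+1/\nu'=1/2$. Let $\kappa\in(0,1)$, and suppose that
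\begin{equation}\label{param}
\text{Assumption \ref{assum} $(\gamma)$ holds with }\gamma=\kappa^{\nu'},\qquad\lambda\ge(\kappa R_0)^{-2}.
\end{equation}
Let $u,Du,g\in L_p$ satisfy $\cP_\lambda u=D_ig_i$ in $\bR^{d+1}$. We put
\[
G=|\cU|+\kappa^{-1}|g|,\qquad\mu_C=(G^\nu)_{C^*}^{1/\nu}\quad\text{for every box }C.
\]
Until $\kappa$ is chosen, constants depend only on $d$, $\delta$, and $p$, and not on $\kappa$.

\begin{lemma}\label{density}
There is $N_0=N_0(d,\delta,p)\ge1$ such that, for every $s>0$ and every box $C$ with $\mu_C\le s$,
\[
|\{X\in C:|\cU(X)|>N_0s\}|\le N_0\kappa^2|C|.
\]
\end{lemma}

\begin{proof}
By Chebyshev's inequality, it suffices to write $u=v+w$ with
\begin{equation}\label{split}
\|\cV\|_{L_\infty(C)}\le Ns,\qquad(|\cW|^2)_C^{1/2}\le N\kappa s.
\end{equation}
Let $r$ be the side of $C$. Note that $(|\cU|^2)_{C^*}\le s^2$ and $(|g|^2)_{C^*}\le\kappa^2s^2$.

If $2\sqrt d\,r>R_0$, take $v=0$ and $w=u$. Lemma \ref{energy} with a standard cut-off function, together with \eqref{param}, gives
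\[
(|\cU|^2)_C\le N(|g|^2)_{C^*}+\frac N{\lambda r^2}(|\cU|^2)_{C^*}\le N\kappa^2s^2.
\]

If $2\sqrt d\,r\le R_0$, take $\bar a$ from Assumption \ref{assum} for the cylinder $Q_{2\sqrt d\,r}(X_0)\supset C^*$, and let $\bar\cP_\lambda$ be the operator with matrix $\bar a$. Then
\[
\bar\cP_\lambda u=D_i\bar g_i\quad\text{in }C^*,\qquad\text{where }\bar g=\big(g+(a-\bar a)Du\big)I_{C^*}.
\]
Since $a-\bar a$ is bounded, $(|a-\bar a|^{\nu'})_{C^*}\le N\gamma$, and H\"older's inequality gives
\[
(|\bar g|^2)_{C^*}^{1/2}\le\kappa s+N\gamma^{1/\nu'}(|Du|^\nu)_{C^*}^{1/\nu}\le N\kappa s.
\]
By Lemma \ref{L2}, there is a solution $w$ of $\bar\cP_\lambda w=D_i\bar g_i$ in $\bR^{d+1}$ with $\|\cW\|_2\le N\|\bar g\|_2$. Thus $(|\cW|^2)_{C^*}^{1/2}\le N\kappa s$. The function $v=u-w$ satisfies $\bar\cP_\lambda v=0$ in $C^*$ and $(|\cV|^2)_{C^*}^{1/2}\le Ns$. Now \eqref{split} follows from Lemma \ref{bounded}.
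\end{proof}

\begin{lemma}\label{gradient}
There is $\kappa=\kappa(d,\delta,p)\in(0,1)$ such that, under \eqref{param}, we have $\|\cU\|_p\le N(d,\delta,p)\|g\|_p$.
\end{lemma}

\begin{proof}
Call a box \emph{dyadic} if $r=2^n$ for some $n\in\bZ$ and $X_0\in r^2\bZ\times r\bZ^d$. Two dyadic boxes are nested or disjoint. Let $M(X)$ be the supremum of $\mu_C$ over the dyadic boxes containing $X$. Then $G^\nu\le M^\nu\le N\cM(G^\nu)$ at the Lebesgue points of $G^\nu$. As $p>\nu$, it follows that
\begin{equation}\label{max}
|\cU|\le M\quad\text{a.e.},\qquad\|M\|_p\le N\|G\|_p.
\end{equation}

Fix $s>0$. Since $\mu_C\le|C^*|^{-1/p}\|G\|_p$, the dyadic boxes with $\mu_C>s$ have bounded sides, and the maximal ones partition $\{M>s\}$. Let $C$ be a maximal one, and let $\hat C\supset C$ be the dyadic box of twice its side. Then $C^*\subset\hat C^*$, so $\mu_C\le2^{d+2}\mu_{\hat C}\le2^{d+2}s$. We apply Lemma \ref{density} with $2^{d+2}s$ in place of $s$ and sum over the maximal boxes. Since $|\cU|\le s$ a.e.\ outside their union,
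\[
|\{|\cU|>2^{d+2}N_0s\}|\le N_0\kappa^2|\{M>s\}|.
\]
Multiplying by $s^{p-1}$, integrating over $(0,\infty)$, and using \eqref{max}, we obtain
\[
\|\cU\|_p\le N\kappa^{2/p}\|M\|_p\le N_1\kappa^{2/p}\big(\|\cU\|_p+\kappa^{-1}\|g\|_p\big),
\]
where $N_1=N_1(d,\delta,p)$. Choose $\kappa$ with $N_1\kappa^{2/p}\le1/2$ and absorb the finite term $\|\cU\|_p$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reduction}, we only have to verify \eqref{grad} with $K=K(d,\delta,p)$. Each $a^\theta$ satisfies the same hypotheses as $a$, so it is enough to consider $\cP_\lambda$. The case $p=2$ is Lemma \ref{L2}. For $p>2$, Lemma \ref{gradient} gives \eqref{grad}, and hence the theorem, with $\gamma=\kappa^{\nu'}$ and $\Lambda=\kappa^{-2}$.

Let $p<2$, and take the constants $\gamma$ and $\Lambda$ found for $q>2$. Suppose that $u\in H_p^{1/2,1}$, $g\in L_p$, and $\cP_\lambda u=D_ig_i$. The coefficients $a_{ji}(-t,x)$ also satisfy \eqref{ell} and Assumption \ref{assum} $(\gamma)$. We apply the theorem to them with exponent $q$ and reverse time. For every $\tilde g\in(L_q)^d$, this yields $v$ with $v,Dv\in L_q$ and
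\[
-v_t-D_j(a_{ij}D_iv)+\lambda v=D_j\tilde g_j,\qquad\|Dv\|_q\le N\|\tilde g\|_q.
\]
Test the equation for $u$ with $v^{(\varepsilon)}\in W_q^1$, test the equation for $v$ with $u^{(\varepsilon)}\in W_p^1$, and subtract. The terms with time derivatives cancel by \eqref{skew}. Those with $a_{ij}$ and $\lambda$ cancel in the limit $\varepsilon\to0$. We are left with
\[
\int\tilde g_jD_ju\,dX=\int g_iD_iv\,dX\le N\|g\|_p\|\tilde g\|_q.
\]
Since $\tilde g$ is arbitrary, $\|Du\|_p\le N\|g\|_p$, which is \eqref{grad}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} E.~Acerbi and G.~Mingione. Gradient estimates for a class of parabolic systems. \emph{Duke Math. J.}, 136:285--320, 2007.

\bibitem{ABES} P.~Auscher, S.~Bortz, M.~Egert, and O.~Saari. On regularity of weak solutions to linear parabolic systems with measurable coefficients. \emph{J. Math. Pures Appl.}, 121:216--243, 2019.

\bibitem{BPW} S.-S.~Byun, D.~K.~Palagachev, and L.~Wang. Parabolic systems with measurable coefficients in Reifenberg domains. \emph{Int. Math. Res. Not.}, 2013(13):3053--3086.

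\bibitem{CP} L.~A.~Caffarelli and I.~Peral. On $W^{1,p}$ estimates for elliptic equations in divergence form. \emph{Comm. Pure Appl. Math.}, 51:1--21, 1998.

\bibitem{Do} H.~Dong. Recent progress in the $L_p$ theory for elliptic and parabolic equations with discontinuous coefficients. arXiv:2006.03966.

\bibitem{DJK} H.~Dong, P.~Jung, and D.~Kim. $L_p$-estimates of the conormal derivative problem for parabolic equations with time measurable coefficients and $A_p$-weights. arXiv:2510.21139.

\bibitem{DK1} H.~Dong and D.~Kim. $L_p$ solvability of divergence type parabolic and elliptic systems with partially BMO coefficients. \emph{Calc. Var. Partial Differential Equations}, 40:357--389, 2011.

\bibitem{DK2} H.~Dong and D.~Kim. Parabolic and elliptic systems in divergence form with variably partially BMO coefficients. \emph{SIAM J. Math. Anal.}, 43:1075--1098, 2011. Numbering as in arXiv:0902.0390.

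\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, second edition, 1983.

\bibitem{Gr} L.~Grafakos. \emph{Classical Fourier Analysis}. Springer, third edition, 2014.

\bibitem{JK} P.~Jung and D.~Kim. $L_p$-estimates for parabolic equations in divergence form with a half-time derivative. arXiv:2407.11305.

\bibitem{Ka} S.~Kaplan. Abstract boundary value problems for linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 20:395--419, 1966.

\bibitem{Kr07} N.~V.~Krylov. Parabolic and elliptic equations with VMO coefficients. \emph{Comm. Partial Differential Equations}, 32:453--475, 2007.

\bibitem{Kr09} N.~V.~Krylov. Second-order elliptic equations with variably partially VMO coefficients. \emph{J. Funct. Anal.}, 257:1695--1712, 2009.

\bibitem{LN} Y.~Y.~Li and L.~Nirenberg. Estimates for elliptic systems from composite material. \emph{Comm. Pure Appl. Math.}, 56:892--925, 2003.

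\bibitem{Sh} Z.~Shen. Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators. \emph{Ann. Inst. Fourier (Grenoble)}, 55:173--197, 2005.

\bibitem{St} E.~M.~Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

\end{thebibliography}

\end{document}
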